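\documentclass[prb,twocolumn,english]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\Np}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{Proof of a many-body pairing pseudogap in a two-dimensional Fermi gas\\ near a narrow Feshbach resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Whether pairing can open a gap at a Fermi surface before superfluidity sets in is a long-standing question for two-dimensional matter\cite{Loktev}. Photoemission from an atomic Fermi gas has revealed a gap above the superfluid transition\cite{Feld}, but its size is that of the two-body binding energy, and its many-body origin has been disputed\cite{Ngam,Barth}. Calculations of the spectrum in the degenerate regime rely on uncontrolled resummations or on assumed statistics of the pairing field. Here, we prove that a two-dimensional Fermi gas near a narrow Feshbach resonance has a many-body pairing pseudogap. Starting from the quantum Gibbs state in the thermodynamic limit, we derive the spectral function exactly as the width of the resonance goes to zero. Below a sharp temperature $T^*$, the density of states vanishes quadratically at the Fermi level and the dispersion bends back, with a gap scale proportional to $\sqrt{T^*-T}$. Down to $T^*/2$ the gas has no phase stiffness, and two-body binding is exponentially smaller than the gap. Pairing therefore precedes superfluidity over a factor of two in temperature.}

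In BCS theory, the gap and the phase stiffness appear together. In two dimensions they can separate, because the pairing field may be large and slowly varying while its phase is disordered at long distances. Establishing such a pseudogap requires three things in the same state: a Fermi surface, a loss of single-particle weight at that surface which two-body binding cannot explain, and the absence of superfluidity.

For atomic gases these requirements have been hard to meet together. Feld \emph{et al.}\cite{Feld} observed a photoemission threshold close to the dimer binding energy $E_B$. Virial expansions later reproduced the main features of the spectra from few-body physics\cite{Ngam,Barth}. Subsequent experiments found pairing energies exceeding $E_B$ in two dimensions\cite{Murthy} and a pseudogap in the three-dimensional unitary gas\cite{Li}. Spectral functions of the degenerate gas have been computed in $T$-matrix approximations\cite{Bauer,Chen26} and in phase-only models\cite{WangQi}, neither of which has a controlled error. Quantum Monte Carlo simulations with up to 162 atoms show pseudogap signatures in thermodynamic quantities, but leave the spectral function open\cite{Rama}. Rigorous work on the contact-interacting gas has recently established its stability\cite{Goto}. To our knowledge, a pairing pseudogap at a Fermi surface has not been proved for any Fermi gas with short-range interactions.

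The mechanism we establish is an old proposal. Slow classical fluctuations open a pseudogap when their correlation length is long enough\cite{Vilk}. If the field is moreover static and Gaussian, the spectrum is an average of BCS spectra. Sadovskii\cite{Sadovskii} computed this average for a Peierls field and Tchernyshyov\cite{Tchern} for Cooper pairs. Fujimoto\cite{Fujimoto} summed the corresponding diagrams for a long-range pairing model, and related pseudogaps were found in approximate treatments of the boson-fermion model\cite{Ranninger,Ren}. The line shape below is the one of Refs.~\onlinecite{Sadovskii,Tchern}. Its weak point has been the Gaussian assumption\cite{Tchern99}: the fermions make the pairs interact, and this interaction becomes important as the correlation length grows. Our contribution is to derive the line shape from the Hamiltonian, with all such feedback controlled, and to determine the gap and a temperature range in which the gas is normal.

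Here, we study the two-channel model of a Feshbach resonance\cite{Gurarie}, regularized on an $L\times L$ square lattice:
\begin{align}
H={}&\sum_{k\sigma}\varepsilon_k c^\dagger_{k\sigma}c_{k\sigma}+\sum_q(h_q+\nu)b_q^\dagger b_q\nonumber\\
&+g\sum_x\big(b_x^\dagger P_x+P_x^\dagger b_x\big),\qquad P_x=c_{x\downarrow}c_{x\uparrow}.
\label{H}
\end{align}
We set $\hbar$, $k_B$, the atomic mass and the lattice constant to one. The atoms have dispersion $\varepsilon_k=2-\cos k_1-\cos k_2$, and the closed-channel molecules have $h_q=\varepsilon_q/2$ and detuning $\nu$. The resonance is narrow when $g$ is small. The gas is in the Gibbs state of $K=H-\mu N$ at temperature $T=1/\beta$, where $N$ counts each molecule as two atoms. We write
\[
n=\frac{\langle N\rangle}{L^2},\quad \xi_k=\varepsilon_k-\mu,\quad \ell=\ln\frac1{g^2},\quad \Delta_0=g\sqrt\ell .
\]
The spectral function $A(k,\omega)$ is normalized to one, with $\omega$ measured from $\mu$. Its momentum average is the density of states $\rho(\omega)$, and $\rho_0$ is the free value at energy $\nu/2$.

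\medskip\noindent\textbf{Theorem.} \emph{Fix $0<\nu<4$, $T^*>0$ and $T^*/2<T<2T^*$. Let $g\to0$ at densities such that $\pi n/2\ell\to T^*$. Then $\mu\to\nu/2$ and the following statements hold. In (i)--(iii), $L\to\infty$ is taken first.}

\emph{(i) For $T<T^*$ define}
\begin{equation}
\Delta^2=\frac{g^2\ell}{\pi}\,(T^*-T)\simeq\frac{g^2n}{2}\Big(1-\frac{T}{T^*}\Big).
\label{gap}
\end{equation}
\emph{For any momenta with $\xi_k/\Delta\to\bar\xi$,}
\begin{align}
\Delta\,A(k,\Delta\bar\omega)&\to|\bar\omega+\bar\xi|\,e^{\bar\xi^2-\bar\omega^2}\,\Theta(\bar\omega^2-\bar\xi^2),\label{Alim}\\
\rho(\Delta\bar\omega)/\rho_0&\to2|\bar\omega|\,e^{-\bar\omega^2}\int_0^{|\bar\omega|}e^{t^2}dt .\label{DOS}
\end{align}

\emph{(ii) For $T\ge T^*$ the spectrum is free on the scale $\Delta_0$: if $\xi_k/\Delta_0\to\bar\xi$, then $\Delta_0A(k,\Delta_0\bar\omega)\to\delta(\bar\omega-\bar\xi)$, and $\rho(\Delta_0\bar\omega)/\rho_0\to1$.}

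\emph{(iii) There are $r_0=g^{2T^*/T+o(1)}$ and $\gamma>0$ such that, uniformly in $x$,}
\begin{equation}
\langle b_x^\dagger b_0\rangle=\int\frac{d^2q}{(2\pi)^2}\frac{e^{iq\cdot x}}{e^{\beta(h_q+r_0)}-1}+O(g^\gamma).
\label{corr}
\end{equation}

\emph{(iv) Take the same $\mu$ and $L\simeq g^{-s}$ with $T^*/T<s<2$. Let $\mathcal F(\theta)$ be the total grand potential with the boundary phase twisted by $\theta$ for atoms and $2\theta$ for molecules. Then $\max_\theta|\mathcal F(\theta)-\mathcal F(0)|\to0$.}

\medskip
The limits in (i) and (ii) hold after integration against any continuous function of $\bar\omega$ with compact support. They describe measurements whose resolution is an arbitrarily small, fixed fraction of the gap.

The theorem meets the three requirements. First, there is a Fermi sea. The momentum distribution of the atoms is the Fermi function up to $O(g^2\ell)$, with Fermi energy $E_F=\nu/2$, and $T/E_F$ may be fixed at any small value.

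Second, weight is removed from the Fermi surface. At $\xi_k=0$, the line shape is $|\omega|\Delta^{-2}e^{-\omega^2/\Delta^2}$, with a zero at the Fermi level and peaks at $\pm\Delta/\sqrt2$. The density of states vanishes as $2\rho_0\omega^2/\Delta^2$. The maximum of the lower branch of Eq.~(\ref{Alim}) follows $\omega=\xi_k$ up to $\xi_k=-\Delta/2$, and then bends back along $\omega=-\frac12(\xi_k+\sqrt{\xi_k^2+2\Delta^2})$. Two-body binding cannot account for this. The vacuum bound state obeys $\nu+E_B=g^2\int\frac{d^2k}{(2\pi)^2}(E_B+2\varepsilon_k)^{-1}$, so that $\ln E_B\simeq-4\pi\nu/g^2$. Hence $E_B/\Delta$ vanishes faster than any power of $g$, and it does so while $\Delta$ switches on at $T^*$.

Third, the gas is normal by the two standard tests. Up to the vanishing error in Eq.~(\ref{corr}), pair correlations decay exponentially, with correlation length $\lambda=1/(2\sqrt{r_0})=g^{-T^*/T+o(1)}$. In addition, a phase twist across a sample much larger than $\lambda$ costs no free energy. In a two-dimensional superfluid this cost is at least of order $T$, whatever the size of the sample\cite{Fisher,NK}.

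The law~(\ref{gap}) has a simple reading. The molecules are distributed as $1/q^2$ for $\lambda^{-1}\ll q\ll1$, so every decade of wavelength holds the same number. An atom crosses a distance $g^{-1}$, up to logarithms, in the time $1/\Delta$. Only molecules with longer wavelengths act on it as a uniform pairing field. They appear when $\lambda$ exceeds $g^{-1}$, which happens at $T^*$, and they make up the fraction $1-T/T^*$ of all molecules. Pairing-fluctuation theories likewise relate $\Delta^2$ to a number of noncondensed pairs\cite{ChenReview}; here the relevant number is fixed exactly.

We expect the lower end of the window to be sharp. The atoms induce a repulsion of order $g^4$ between molecules, and the known transition point of the weakly repulsive Bose gas\cite{PRS} then suggests a Berezinskii-Kosterlitz-Thouless transition at $T^*/2$. We do not prove this. Nor do we prove exponential decay below the error term in Eq.~(\ref{corr}). The theorem is asymptotic in $g$ and omits background scattering. In its regime $\Delta\ll T$, and molecules outnumber free atoms by a factor of order $\ell$. It does not cover the broad resonance used in Ref.~\onlinecite{Feld}.

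In conclusion, a many-body pairing gap without superfluidity is an exact property of a two-dimensional Fermi gas near a narrow resonance. The line shape, the gap and the onset temperature follow from the microscopic parameters without fitting. Equations~(\ref{gap})--(\ref{DOS}) give a benchmark for the approximations used at broad resonances, and a prediction for photoemission at narrow ones.

\section*{Methods summary}

We use exact imaginary-time equations of motion and bound their remainders by moments of the number of molecules on one site. These bounds are uniform in the volume. The atoms saturate in a strong pairing field, and this lets us improve a crude moment bound repeatedly until the molecular field is shown to be Gaussian. We then construct an approximate resolvent of the real-time dynamics, so no analytic continuation is needed. Schwinger-Dyson bounds have a long history in classical field theory\cite{BFS}, and coherent-state symbols are a standard tool for classical-field limits of Bose gases\cite{LNR,Liang}. We use no results from those works.

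\section*{Methods}

\subsection{Parameters and notation}

Let $a=\nu-2\mu$ and define
\[
\chi(t)=\int\frac{d^2k}{(2\pi)^2}\,T\sum_{\omega_n}\frac1{\omega_n^2+\xi_k^2+t},\qquad r_0=a-g^2\chi,
\]
where $\omega_n$ are the fermionic Matsubara frequencies and $\chi=\chi(0)$. Throughout, $c$ and $C$ are positive constants independent of $g$ and $L$. For $t\ge0$,
\begin{equation}
ct/(1+t)\le\chi-\chi(t)\le Ct .
\label{sat}
\end{equation}
We first choose $\mu$ so that
\begin{equation}
r_0=g^{2+2\alpha+o(1)},\qquad-\tfrac12<\alpha<1,
\label{alpha}
\end{equation}
and show later that $1+\alpha=T^*/T$. Then $g^2\chi\le a\le g^{1+c}$, so $\mu\to\nu/2$. We assume $L\ge g^{-s}$ for some $s>1+\alpha$ and allow any twist.

We write $Y\prec Z$, or $Y=O_\prec(Z)$, if $|Y|\le C_\vartheta g^{-\vartheta}Z$ for every $\vartheta>0$, uniformly in $L$, the twist, and all sites and times. $O(g^\infty)$ means smaller than every power of $g$. The basic quantities are
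\[
\Lambda_p=\langle(1+b_0^\dagger b_0)^{p/2}\rangle\ge1 .
\]
They are finite in finite volume because $a>0$.

For a function $F$ of complex variables $\phi_x$, let $F^\A=\int F(\phi)|\phi\rangle\langle\phi|\prod_xd^2\phi_x/\pi$ be its antinormally ordered operator, where $|\phi\rangle$ is a coherent state. Then $\E F=\langle F^\A\rangle$ defines a probability measure, and $\E|\phi_x|^{2p}$ is comparable to $\Lambda_{2p}$ for integer $p$. We use
\begin{gather*}
b_yF^\A=(\phi_yF)^\A,\qquad F^\A b^\dagger_y=(\bar\phi_yF)^\A,\\
[b_y,F^\A]=(\partial F/\partial\bar\phi_y)^\A,\qquad[F^\A,b_y^\dagger]=(\partial F/\partial\phi_y)^\A .
\end{gather*}
In a time-ordered product, a factor $\phi_y$ in a symbol at time zero is thus $b_y(0^+)$, and $\bar\phi_y$ is $b_y^\dagger(0^-)$.

We extend the fields quasi-periodically to $\mathbb Z^2$, so that delta functions acquire periodic images. Convolutions and $L^1$ norms refer to $u=(x,\tau)\in\mathbb Z^2\times[0,\beta)$. For $r_0\le r\le1$, the propagator $\Gamma_r=(\partial_\tau+h+r)^{-1}$ is
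\[
\Gamma_r(x,\tau)=\sum_{j\ge0}e^{-r(\tau+j\beta)}p_{\tau+j\beta}(x)\ge0,
\]
where $p_t$ is the random-walk kernel of $e^{-th}$. The standard bounds $\|p_t\|_\infty+\|\partial_tp_t\|_1+\|\nabla\nabla p_t\|_1\le C/(1+t)$ and $\|\nabla p_t\|_1\le C/\sqrt{1+t}$ give
\begin{gather}
\|\Gamma_r\|_1=1/r,\quad\|\nabla\Gamma_r\|_1\le Cr^{-1/2},\quad\|\Gamma_r\|_\infty\le C\ell,\nonumber\\
\|\nabla\nabla\Gamma_r\|_1+\|\Gamma_r(\cdot,\cdot+\tau)-\Gamma_r\|_1\le C\ell .
\label{kern}
\end{gather}
Since $\Gamma_r$ decays exponentially beyond $r^{-1/2}$, images other than the nearest one contribute $O(g^\infty)$.

\subsection{A volume-independent bound on correlations}

An \emph{admissible product of degree $p$} is a time-ordered product $X$ of $p$ boson fields and any number of fermion fields, at arbitrary sites and times. It may also contain one factor $J(g\phi_y)^\A$ at time zero, where $J$ and all its derivatives are bounded.

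\medskip\noindent\textbf{Lemma 1.} \emph{Without a factor $J$, $|\langle X\rangle|\le C\Lambda_p$. With it, $|\langle X\rangle|\le C\|J\|(\Lambda_p+g^4\Lambda_{p+4})$, where $\|J\|$ is the supremum of $J$ and finitely many of its derivatives. The constant depends only on $T$ and the number of factors.}

\medskip\noindent\emph{Proof.} We first allow a Weyl operator $W_\zeta=e^{ig(\bar\zeta b_y+\zeta b_y^\dagger)}$ in place of $J^\A$. Let $x_j$ be the sites of the bosonic factors, including $W_\zeta$. Set
\[
\Np=1+\sum_xw_xb_x^\dagger b_x,\qquad w_x=\sum_je^{-\mathrm{dist}(x,x_j)},
\]
with the distance on the torus. The weights have a bounded sum, and neighbouring weights differ by at most a factor $e$. Translation invariance therefore gives $\langle\Np^{p/2}\rangle\le C\Lambda_p$.

A hopping or conversion term of $K$ at $x$ changes $\Np$ by at most $Cw_x$. Its matrix elements are at most $C$ times one plus the occupations involved. All other terms commute with $\Np$. The Cauchy-Schwarz inequality in the occupation basis then gives, for real $\sigma$,
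\[
\pm i[K,\Np^{2\sigma}]\le C\Np^{2\sigma-1}\sum_xw_x(1+b_x^\dagger b_x)\le C\Np^{2\sigma}.
\]
By Gr\"onwall's inequality, $\|\Np^\sigma e^{itK}\Np^{-\sigma}\|\le e^{C|t|}$. (For a similar propagation estimate see Ref.~\onlinecite{Schuch}.)

For the generator of $W_\zeta$, the same argument bounds the commutator by $C|\zeta|\Np^{2\sigma-1/2}$. With Jensen's inequality this gives $\|\Np^\sigma W_\zeta\Np^{-\sigma}\|\le C(1+|\zeta|)^{2|\sigma|}$ for $\sigma\ge1/4$, and for $\sigma\le-1/4$ by taking adjoints. Also, $\Np^{\sigma-1/2}b^{(\dagger)}_{x_j}\Np^{-\sigma}$ is bounded, and the fermions commute with $\Np$. Inserting powers of $\Np$ between the factors $A_1,\dots,A_m$, taken in any order and at \emph{real} times, yields
\[
|\langle A_1(t_1)\cdots A_m(t_m)\rangle|\le C(1+|\zeta|)^{p/2}e^{C\sum|t_j|}\Lambda_p .
\]

Now consider
\[
\Phi(z)=e^{\sum z_j^2}\,\frac{\mathrm{Tr}\,e^{-z_1K}A_1\cdots e^{-z_mK}A_m}{\mathrm{Tr}\,e^{-\beta K}}
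\]
for $\sum z_j=\beta$ and $\mathrm{Re}\,z_j\ge0$. In finite volume it is bounded, continuous, and analytic in the interior. Indeed, $K$ commutes with $N$ and grows at least linearly with it, and the $A_j$ are polynomially bounded in $N$. By the three-lines theorem, $\ln\sup_{\mathrm{Im}z}|\Phi|$ is convex in $\mathrm{Re}\,z$, so it is largest at a vertex of the simplex. There $\Phi$ is a real-time correlation function times a Gaussian, which absorbs $e^{C\sum|t_j|}$. Hence $|\langle X\rangle|\le C(1+|\zeta|)^{p/2}\Lambda_p$.

Finally, write $J(z)=(1+|z|^2)^2\int\hat J(\zeta)e^{i(\bar\zeta z+\zeta\bar z)}d^2\zeta$. The function $\hat J$ decays faster than any power. The exponential has the antinormal operator $e^{-g^2|\zeta|^2/2}W_\zeta$, and the prefactor adds at most four fields, each with a factor $g$. $\square$

\subsection{Equations of motion}

We write $\doteq$ for an equality that holds after time-ordered multiplication by $X$ and thermal averaging. Inverting the equation of motion $\partial_\tau b=-(h+a)b-gP$ gives
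\begin{equation}
b\doteq\Gamma_a*\Big(\frac{\delta}{\delta b^\dagger}-gP\Big).
\label{bare}
\end{equation}
The derivative collects the jumps due to time ordering. It removes a $b^\dagger$ from $X$ or differentiates $J$.

Apply Eq.~(\ref{bare}) to $b_0(0^+)$ with $X=(\phi_0^{p-1}\bar\phi_0^p)^\A$. Lemma~1 gives
\[
\Lambda_{2p}\le C\ell\Lambda_{2p-2}+C(g/a)\Lambda_{2p-1}.
\]
Since $a\ge g^2\chi$, H\"older's inequality implies $\Lambda_p\le Cg^{-p}$ for all $p$.

Call $\kappa\in(0,1]$ \emph{valid} if $\Lambda_p\prec g^{-\kappa p}$ for all $p$. We have just shown that $\kappa=1$ is valid. For valid $\kappa$,
\begin{equation}
\Lambda_{p+1}\prec g^{-\kappa}\Lambda_p .
\label{ratio}
\end{equation}
To see this, split the average according to whether $(1+b_0^\dagger b_0)^{1/2}$ exceeds $g^{-\kappa-\vartheta}$. The part where it does is $O(g^\infty)$ by Markov's inequality. In particular, every admissible product of degree $p$ now obeys $\langle X\rangle\prec\Lambda_p$.

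\medskip\noindent\textbf{Lemma 2.} \emph{For admissible $X$ of degree $p$,}
\[
b(x,\tau)-b(y,\tau')\doteq O_\prec\big((1+|x-y|)\Lambda_p\big),
\]
\emph{and likewise for $b^\dagger$.}

\medskip\noindent\emph{Proof.} Use Eq.~(\ref{bare}) for both fields. The derivative terms are $O_\prec(\Lambda_p)$. By Eq.~(\ref{kern}), the two kernels multiplying $gP$ differ in $L^1$ by at most $C(\ell+|x-y|/g)$. $\square$

\medskip\noindent\textbf{Lemma 3.} \emph{Let $X=F^\A$ be a monomial of degree $p$ at time zero. Then $P\doteq-g\,\Pi*b+Q$. The kernel $\Pi$ is even in $x$, decays faster than any power, and integrates to $\chi$. The remainder satisfies $Q\doteq O_\prec(g^3\Lambda_{p+3})$ and}
\begin{equation}
Q(y,\tau)\doteq g\big[\chi-\chi(g^2|\phi_y|^2)\big]\phi_y+O_\prec(g^3\Lambda_{p+2}),
\label{Q}
\end{equation}
\emph{where the first term multiplies the symbol $F$.}

\medskip\noindent\emph{Proof.} Introduce $\Psi=(c_\uparrow,c_\downarrow^\dagger)^T$, the matrix $\mathbf G(u,u')=\Psi(u)\Psi^\dagger(u')$, and
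\[
V=g\begin{pmatrix}0&b\\b^\dagger&0\end{pmatrix},\qquad\hat z=\begin{pmatrix}0&z\\\bar z&0\end{pmatrix}.
\]
Then $P(u)=-\mathbf G_{12}(u,u)$, and $(\partial_\tau+\xi\sigma_3+V)\mathbf G\doteq\delta$ against any bosonic product.

For constant $z$, let $\G_z=(\partial_\tau+\xi\sigma_3+\hat z)^{-1}$. In momentum space it is the function $t\mapsto e^{-\tau t}/(1+e^{-\beta t})$ of the matrix $\xi_k\sigma_3+\hat z$. All derivatives of this function are bounded. Therefore $\G_z(x,\tau)$ and its $z$-derivatives decay faster than any power of $|x|$, uniformly in $z$ and $\tau$. In particular, fermion loops that wind around the torus contribute $O(g^\infty)$, and we absorb them in the errors. Also, $(\G_z)_{12}(0)=z\chi(|z|^2)$.

Iterate $\mathbf G\doteq\G_0-\G_0V\mathbf G$ three times. Since $\G_0$ is diagonal and $V$ is off-diagonal,
\[
P\doteq(\G_0V\G_0)_{12}+Q,\qquad Q=[(\G_0V)^3\mathbf G]_{12}.
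\]
The first term is $-g\Pi*b$ with $\Pi(u)=-(\G_0)_{11}(u)(\G_0)_{22}(-u)$. The same expansion for constant $z$ shows that $\int\Pi=\chi$ and
\begin{equation}
[(\G_0\hat z)^3\G_z]_{12}(0)=z\,[\chi-\chi(|z|^2)].
\label{const}
\end{equation}
The first bound on $Q$ follows from Lemma~1.

For Eq.~(\ref{Q}), set $z=g\phi_y$, a symbol at time zero. Replace the three factors $V$ by $\hat z$, one at a time. By Lemma~2 and the decay of $\G_0$, this costs $O_\prec(g^3\Lambda_{p+2})$.

Next, $(\partial_{\tau'}+\xi\sigma_3+\hat z)\mathbf G\doteq\delta-(V-\hat z)\mathbf G$ holds against every symbol. Include $\G_z(u-u')$ in the symbol and integrate over $u'$ by parts. The result is
\[
\mathbf G\doteq\G_z-\G_z(V-\hat z)\mathbf G .
\]
Lemma~2 with $J=\G_z(u-u')$ shows that the second term contributes $O_\prec(g^4\Lambda_{p+3})$ to $Q$. This is $O_\prec(g^3\Lambda_{p+2})$ by Eq.~(\ref{ratio}). The first term gives Eq.~(\ref{const}). $\square$

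\medskip
Because $\Pi$ is even in $x$, the difference $\Gamma_r*\Pi-\chi\Gamma_r$ involves only time differences and second spatial differences of $\Gamma_r$. Its $L^1$ norm is thus at most $C\ell$. Insert Lemma~3 in the equation of motion, use $a=g^2\chi+r_0$, and invert with $\Gamma_r$. For monomials of degree $p$ and any $r\in[r_0,1]$,
\begin{equation}
b\doteq\Gamma_r*\Big[\frac{\delta}{\delta b^\dagger}+(r-r_0)b-gQ\Big]+O_\prec(g^2\Lambda_{p+1}).
\label{master}
\end{equation}

\subsection{Gaussian statistics of the pairing field}

\noindent\textbf{Lemma 4.} \emph{If $\kappa$ is valid and $\kappa\ge1-\alpha$, then $2\kappa/3$ is valid.}

\medskip\noindent\emph{Proof.} Fix a small $\vartheta>0$ and take $r=g^{4-2\kappa-2\vartheta}$. Then $r_0/r\to0$ by Eq.~(\ref{alpha}). Apply Eq.~(\ref{master}) to $b_0(0^+)$ with $F=\phi_0^{p-1}\bar\phi_0^p$. In the term $(r-r_0)b$, replace $b(y,\tau)$ by $\phi_y$ using Lemma~2. For $Q$ use Eq.~(\ref{Q}). The derivative term and the errors are together of order
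\[
\Lambda_{2p-2}+\Lambda_{2p-1}+g^2\Lambda_{2p}+(g^4/r)\Lambda_{2p+1}\prec\Lambda_{2p-1},
\]
by Eq.~(\ref{ratio}). We obtain
\[
\E|\phi_0|^{2p}=\sum_y\pi_y\,\E\big[F(1-D_y)\phi_y\big]+O_\prec(\Lambda_{2p-1}).
\]
Here $\pi_y=r\int\Gamma_r(y,\tau)d\tau$ is a probability distribution and
\[
D_y=\frac{r_0+g^2[\chi-\chi(g^2|\phi_y|^2)]}{r}.
\]
Young's inequality bounds the modulus of the integrand by $(1-\frac1{2p})|\phi_0|^{2p}+\frac1{2p}(1-D_y)^{2p}|\phi_y|^{2p}$. Translation invariance then gives the upper bound
\[
\E\big[\big(1-(1-D_0)^{2p}\big)|\phi_0|^{2p}\big]\le O_\prec(\Lambda_{2p-1}).
\]
The event $|\phi_0|^2>g^{-2\kappa-\vartheta}$ contributes $O(g^\infty)$ to this average and to every moment, because $\kappa$ is valid and $D_0\le C/g^2$. Outside this event, Eq.~(\ref{sat}) gives, for small $g$,
\[
c\,g^{2\kappa+3\vartheta}|\phi_0|^2\le D_0\le1 .
\]
There $1-(1-D_0)^{2p}\ge D_0$, and so
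\[
g^{2\kappa+3\vartheta}\Lambda_{2p+2}\prec\Lambda_{2p-1}\le\Lambda_{2p+2}^{(2p-1)/(2p+2)} .
\]
Thus $\Lambda_{2p+2}^{1/(2p+2)}\prec g^{-2\kappa/3-\vartheta}$ for all $p\ge1$ and $\vartheta>0$. $\square$

\medskip
Since $\alpha<1$, finitely many steps lead to a valid $\kappa<1-\alpha$. Now take $r=r_0$ in Eq.~(\ref{master}):
\begin{equation}
b\doteq\Gamma_{r_0}*\frac{\delta}{\delta b^\dagger}+O_\prec\Big(g^2\Lambda_{p+1}+\frac{g^4}{r_0}\Lambda_{p+3}\Big).
\label{wick}
\end{equation}
The error is $O_\prec(g^c\Lambda_{p+1})$, because $g^{4-2\kappa}/r_0$ is a positive power of $g$. Hence $\Lambda_{2p}\le C\ell\Lambda_{2p-2}+o(1)\Lambda_{2p}$, and
\begin{equation}
\Lambda_{2p}\le C_p\ell^p .
\label{mom}
\end{equation}
The error in Eq.~(\ref{wick}) is then $O(g^\gamma)$ for any $\gamma<\min(2,2-2\alpha)$, and Eq.~(\ref{wick}) is Wick's recursion. By induction on the degree we obtain the following.

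\medskip\noindent\textbf{Proposition.} \emph{Every fixed-order moment of $\phi$ equals, up to $O(g^\gamma)$ uniformly in the sites, that of the complex Gaussian field with covariance}
\[
\mathcal C(q)=\big(1-e^{-\beta(h_q+r_0)}\big)^{-1}\le C/q^2 .
\]

By linearity the same holds for moments of smeared fields whose kernels have $\ell^1$ norm $O_\prec(1)$. The second moment gives Eq.~(\ref{corr}) and
\[
n=2\langle b_0^\dagger b_0\rangle+O(1)=\frac{2T}{\pi}(1+\alpha)\ell+o(\ell).
\]
For small $g$, $r_0$ decreases continuously with $\mu$, while $n$ increases with $\mu$. Comparing with the chemical potentials that belong to $1+\alpha=T^*/T\pm\vartheta$ shows that the prescribed density forces Eq.~(\ref{alpha}) with $1+\alpha=T^*/T$. This proves (iii).

\subsection{Absence of phase stiffness}

The derivative $d\mathcal F/d\theta$ is $L$ times the current on one bond $(x,x')$. This current is a linear combination of $\mathrm{Im}\langle c^\dagger_{x\sigma}c_{x'\sigma}\rangle$ and $\mathrm{Im}\langle b_x^\dagger(b_{x'}-b_x)\rangle$.

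The diagonal elements of $\mathbf G$ are those of $\G_0+\G_0V\G_0V\mathbf G$. The first term is real up to images, and the second is $O_\prec(g^2)$ by Lemma~1 and Eq.~(\ref{mom}).

For the molecules, apply Eq.~(\ref{master}) with $r=r_0$ to $b_{x'}-b_x$. This replaces $\Gamma_{r_0}$ by its gradient. The derivative term is again real up to images. The rest is $O_\prec(g^2+g^4r_0^{-1/2})=O_\prec(g^2)$.

Hence $d\mathcal F/d\theta\prec g^2L\simeq g^{2-s}$ for all $\theta$, which proves (iv).

\subsection{The spectral function}

We now take periodic boundary conditions and $L$ arbitrarily large. Give odd operators the inner product $(X,Y)=\langle\{X^\dagger,Y\}\rangle$. The generator $\mathcal LX=[X,K]$ is self-adjoint in it, and
\[
G(k,w)=\int\frac{A(k,\omega)\,d\omega}{w-\omega}=(c_{k\uparrow},(w-\mathcal L)^{-1}c_{k\uparrow}).
\]
Fix $\zeta$ with $\mathrm{Im}\,\zeta>0$. Let $w=\Delta_0\zeta$ and $\xi_k/\Delta_0\to\bar\xi$. The velocity $v=\nabla\varepsilon_k$ is bounded away from zero, since $0<\nu/2<2$.

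For a translation-covariant row vector $U_x(\phi)$ of two symbols, define
\[
X[U]=L^{-1}\sum_xe^{-ik\cdot x}U_x^\A\Psi_x,
\]
so that $c_{k\uparrow}=X[(1,0)]$. The map $F\mapsto F^\A$ is unital and completely positive, so $(F^\A)^\dagger F^\A\le(F^\dagger F)^\A$ also for operator-valued $F$. Together with the anticommutation relations this gives
\begin{equation}
\|X[U]\|\le\|U_0\|_2,\qquad(c_{k\uparrow},X[U])=\E\,(U_0)_1,
\label{norm}
\end{equation}
where $\|\cdot\|_2$ is the norm in $L^2(\E)$.

Let $d$ act on the $x$-dependence of a symbol as the Fourier multiplier $d(q)=\xi_{k-q}-\xi_k$. It is a combination of nearest-neighbour differences. From now on $V$ denotes the matrix of Lemma~3 with $\phi$ in place of $b$. The commutator with $K$ is
\begin{gather}
\mathcal LX[U]=X\big[(\xi_kU+dU)\sigma_3+UV\big]+R,\label{LX}\\
\|R\|\le\|\dot U_0\|_2+Cg\sum_y\|\nabla_{\phi_y}U_0\|_2 .\label{R}
\end{gather}
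The dot is the derivative along the free flow $\dot\phi=-i(h+a)\phi$.

To verify Eq.~(\ref{R}), note that $R$ has three parts. The commutator of $U^\A$ with the quadratic molecular energy is exactly $i\dot U^\A$. Moving $b_x$ to the left of $U_x^\A$ gives a term $g\,\partial U_x/\partial\bar\phi_x$. Both are bounded by Eq.~(\ref{norm}). The third part comes from the conversion term. It is
\[
gL^{-1}\sum_{x,y}e^{-ik\cdot x}(\partial U_x/\partial\phi_y)^\A P_y\Psi_x,
\]
plus a similar expression with $P_y^\dagger$. The operators $P_y^{(\dagger)}\Psi_x$ are odd and bounded. They anticommute with each other and with each other's adjoints unless they share a site. The argument for Eq.~(\ref{norm}) therefore bounds the squared norm by $Cg^2(\sum_y\|\nabla_{\phi_y}U_0\|_2)^2$.

We next separate the wavelengths. Fix a small $\eta>0$ and a smooth function $0\le\varrho\le1$, equal to one on $[0,1]$ and zero beyond $2$. Define
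\begin{align*}
m_<&=\varrho(|q|/g^{1+\eta}),\\
m_>&=\Big[1-\varrho\Big(\frac{|q|}{g^{1-\eta}}\Big)\Big]\,\varrho\Big(\frac{2|q|}{\eta|v|}\Big)\Big[1-\varrho\Big(\frac{|v\cdot q|}{\eta|v||q|}\Big)\Big],
\end{align*}
and $m_0=1-m_<-m_>$. These multipliers split $V$ into $V_<+V_0+V_>$.

Since $|d(q)+v\cdot q|\le q^2/2$, we have $|d|\ge\eta|v||q|/2$ on the support of $m_>$. Decomposing into dyadic shells and rescaling each shell gives the following bounds on the $\ell^1$ norms of the kernels:
\begin{gather*}
m_<:\ C,\qquad dm_<:\ Cg^{1+\eta},\qquad hm_<:\ Cg^{2+2\eta},\\
m_>:\ C_\eta\ell,\qquad m_>/d:\ C_\eta g^{\eta-1},\qquad hm_>/d:\ C_\eta .
\end{gather*}
The kernel of a first difference of $m_<\phi$ also has norm at most $Cg^{1+\eta}$. By Eq.~(\ref{mom}), each smeared field is $O_\prec$ of its kernel norm in every $L^p(\E)$.

The multiplier $m_0$ vanishes for $|q|\le g^{1+\eta}$. It is supported in the shell $|q|\le2g^{1-\eta}$, in two cones of angle $O(\eta)$, and in $|q|\ge\eta|v|/2$. The Proposition therefore gives
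\begin{equation}
\|m_0\phi\|_2^2\le C\eta\ell+C_\eta,\qquad\|(hm_>/d)\phi\|_2\le C_\eta ,
\label{mid}
\end{equation}
where $C$ does not depend on $\eta$.

Our approximate resolvent is $U=B(1+S)$, with
\[
B=(1,0)(w-\xi_k\sigma_3-V_<)^{-1},\qquad S=-(d^{-1}V_>)\sigma_3 .
\]
Thus $B$ is the BCS resolvent in the slow field, and $S$ removes the fast field to first order. As $V_<$ is Hermitian, $|B|\le C/\Delta_0$, and $B$ is Lipschitz in $V_<$ with constant $C/\Delta_0^2$. In every $L^p(\E)$ we have $S\prec g^\eta$, and the first differences of $B$ in $x$ are $O_\prec(g^\eta)$.

Using $(dS)\sigma_3=-V_>$ in Eq.~(\ref{LX}), we find $(w-\mathcal L)X[U]-c_{k\uparrow}=X[Y]-R$ with
\begin{align*}
Y={}&-BV_0-(dB)\sigma_3+BS(w-\xi_k\sigma_3-V)\\
&-[d(BS)-B\,dS]\sigma_3 .
\end{align*}
By Eq.~(\ref{mid}), the first term has norm at most $C\sqrt\eta+o(1)$. The other three are $O_\prec(g^\eta)$. For the last one, this is because it is a sum of first differences of $B$ times shifted values of $S$.

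In Eq.~(\ref{R}), $\dot B(1+S)\prec(g^{2+2\eta}+a)/g\to0$. By Eq.~(\ref{mid}),
\[
\|B\dot S\|_2\le C_\eta\ell^{-1/2}+O_\prec(ag^{\eta-1})\to0 .
\]
The gradient term is at most $Cg^2/\Delta_0^2+O_\prec(g^\eta)$, which also tends to zero. The total residual is therefore at most $C\sqrt\eta+o(1)$.

Since $\|(w-\mathcal L)^{-1}\|\le1/\mathrm{Im}\,w$, Eq.~(\ref{norm}) now yields
\[
\Big|\Delta_0G(k,w)-\E\,\frac{\zeta+\bar\xi}{\zeta^2-\bar\xi^2-|Z_g|^2}\Big|\le C\sqrt\eta+o(1),
\]
with $Z_g=(m_<\phi)_0/\sqrt\ell$. By the Proposition, the moments of $Z_g$ converge to those of a complex Gaussian. Its variance is
\[
\lim_{g\to0}\frac1\ell\int\frac{d^2q}{(2\pi)^2}\,m_<^2\,\mathcal C(q)=\frac T\pi\max(\alpha-\eta,0).
\]
Hence $Z_g$ converges in distribution, and the function being averaged is bounded and continuous. Letting $\eta\to0$ and using $T\alpha=T^*-T$, we obtain
\begin{equation}
\Delta_0G(k,\Delta_0\zeta)\to\int_0^\infty\frac{(\zeta+\bar\xi)\,e^{-t}\,dt}{\zeta^2-\bar\xi^2-t\max(T^*-T,0)/\pi}.
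\label{Glim}
\end{equation}
Convergence of Stieltjes transforms implies weak convergence of the measures. For $T\ge T^*$ the limit is a single pole. For $T<T^*$, we rescale from $\Delta_0$ to $\Delta$. The spectral density of the limit is then $\int_0^\infty dt\,e^{-t}|\bar\omega+\bar\xi|\,\delta(\bar\omega^2-\bar\xi^2-t)$, which is Eq.~(\ref{Alim}).

\subsection{The density of states}

For every $k$, $(\mathcal L-\xi_k)c_{k\uparrow}=X[(0,g\phi)]$. By Eqs.~(\ref{norm}) and~(\ref{mom}), $A(k,\cdot)$ therefore has mean $\xi_k$ and variance at most $C\Delta_0^2$. Integrating it against the Fermi function gives the momentum distribution stated in the main text.

Now integrate $\rho(\Delta_0\bar\omega)$ against a continuous function with compact support, and fix a large $M$. By Chebyshev's inequality, momenta with $|\xi_k|>M\Delta_0$ contribute at most
\[
\frac C{\Delta_0}\int_{|\xi_k|>M\Delta_0}d^2k\,\frac{\Delta_0^2}{\xi_k^2}\le\frac CM+o(1).
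\]
For the remaining momenta, the convergence in Eq.~(\ref{Glim}) is uniform, since it holds along every sequence, and the free density of states tends to $\rho_0$. Letting $M\to\infty$, we see that $\rho/\rho_0$ tends to the integral of the limiting spectral function over $\bar\xi$. This integral equals one for $T\ge T^*$ and gives Eq.~(\ref{DOS}) for $T<T^*$. This completes the proof of (i) and (ii).

\begin{thebibliography}{99}
\bibitem{Loktev} V. M. Loktev, R. M. Quick, and S. G. Sharapov, Phys. Rep. \textbf{349}, 1 (2001).
\bibitem{Feld} M. Feld, B. Fr\"ohlich, E. Vogt, M. Koschorreck, and M. K\"ohl, Nature \textbf{480}, 75 (2011).
\bibitem{Ngam} V. Ngampruetikorn, J. Levinsen, and M. M. Parish, Phys. Rev. Lett. \textbf{111}, 265301 (2013).
\bibitem{Barth} M. Barth and J. Hofmann, Phys. Rev. A \textbf{89}, 013614 (2014).
\bibitem{Murthy} P. A. Murthy \emph{et al.}, Science \textbf{359}, 452 (2018).
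\bibitem{Li} X. Li \emph{et al.}, Nature \textbf{626}, 288 (2024).
\bibitem{Bauer} M. Bauer, M. M. Parish, and T. Enss, Phys. Rev. Lett. \textbf{112}, 135302 (2014).
\bibitem{Chen26} C. Li \emph{et al.}, arXiv:2604.06004 (2026).
\bibitem{WangQi} X.-C. Wang and Y. Qi, arXiv:2608.07238 (2026).
\bibitem{Rama} S. Ramachandran, S. Jensen, and Y. Alhassid, Phys. Rev. Lett. \textbf{133}, 143405 (2024); arXiv:2212.14880.
\bibitem{Goto} Y. Goto, arXiv:2612.22150 (2026).
\bibitem{Vilk} Y. M. Vilk and A.-M. S. Tremblay, J. Phys. I (France) \textbf{7}, 1309 (1997).
\bibitem{Sadovskii} M. V. Sadovskii, Sov. Phys. JETP \textbf{39}, 845 (1974).
\bibitem{Tchern} O. Tchernyshyov, Phys. Rev. B \textbf{56}, 3372 (1997).
\bibitem{Fujimoto} S. Fujimoto, arXiv:cond-mat/0201380 (2002).
\bibitem{Ranninger} J. Ranninger, J. M. Robin, and M. Eschrig, Phys. Rev. Lett. \textbf{74}, 4027 (1995).
\bibitem{Ren} H.-C. Ren, arXiv:cond-mat/9612184 (1996).
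\bibitem{Tchern99} O. Tchernyshyov, Phys. Rev. B \textbf{59}, 1358 (1999).
\bibitem{Gurarie} V. Gurarie and L. Radzihovsky, Ann. Phys. (N.Y.) \textbf{322}, 2 (2007).
\bibitem{Fisher} M. E. Fisher, M. N. Barber, and D. Jasnow, Phys. Rev. A \textbf{8}, 1111 (1973).
\bibitem{NK} D. R. Nelson and J. M. Kosterlitz, Phys. Rev. Lett. \textbf{39}, 1201 (1977).
\bibitem{ChenReview} Q. Chen, J. Stajic, S. Tan, and K. Levin, Phys. Rep. \textbf{412}, 1 (2005).
\bibitem{PRS} N. Prokof'ev, O. Ruebenacker, and B. Svistunov, Phys. Rev. Lett. \textbf{87}, 270402 (2001).
\bibitem{BFS} D. C. Brydges, J. Fr\"ohlich, and A. D. Sokal, Commun. Math. Phys. \textbf{91}, 141 (1983).
\bibitem{LNR} M. Lewin, P. T. Nam, and N. Rougerie, Invent. Math. \textbf{224}, 315 (2021).
\bibitem{Liang} H. Liang, arXiv:2609.26518 (2026).
\bibitem{Schuch} N. Schuch, S. K. Harrison, T. J. Osborne, and J. Eisert, Phys. Rev. A \textbf{84}, 032309 (2011).
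\end{thebibliography}

\end{document}
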